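\documentclass[12pt,oneside]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\OO}{\mathscr{O}_L}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xtri}{\mathcal{X}_{\mathrm{tri}}}
\newcommand{\rec}{\mathrm{rec}_K}

\title[The Trivial Galois Representation via the Tangent Cone]{Deformations of the Trivial mod $p$ Galois Representation via the Tangent Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

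\begin{abstract}
Let $K/\Qp$ be a finite extension, containing $\sqrt{-1}$ if $p=2$. We give a short proof of Iyengar's theorem that the rigid space of framed deformations of the trivial $n$-dimensional mod $p$ representation of $G_K$ is normal, with irreducible components detected by the determinant. The proof is a dimension count for the matrix equation $[A,B]+[C,D]=0$, and it needs no relation between $p$ and $n$. We then deduce that crystalline points are Zariski dense.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Statements in the $p$-adic local Langlands program are often proved for crystalline representations first, and then extended to a whole deformation space by density. The ``infinite fern'' produces density one irreducible component at a time, so one has to know what the components are.

For the trivial residual representation they were determined by Iyengar \cite{Iye}, assuming $p>n$. B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP} later treated all residual representations by means of pseudo-characters. In this paper we show that in the trivial case, normality and the description of the components both follow from the lowest order terms of the defining equations, and that linear algebra suffices to understand those terms.

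\subsection{Main Results}

Let $K$ and $L$ be finite extensions of $\Qp$. Put $d=[K:\Qp]$ and $q=|\mu_{p^\infty}(K)|$, and suppose that $L$ contains the $q$th roots of unity. Write $\OO$, $\varpi_L$ and $k_L$ for the integers, a uniformizer and the residue field of $L$. For $n\geq1$, let $R$ be the framed deformation ring over $\OO$ of the trivial representation $\overline\rho:G_K\to\mathrm{GL}_n(k_L)$, and let $\X$ be the rigid generic fiber of $\Spf R$. A point $x\in\X$ gives a $p$-adic representation $\rho_x$. We write $\X_{\det}$ for the corresponding space attached to the trivial character, and $\rec$ for the reciprocity map.

\begin{theorem}\label{main}
Assume $q\neq2$, that is, $\sqrt{-1}\in K$ if $p=2$. Then $\X$ is normal, so its connected and irreducible components agree, and the map $\det:\X\to\X_{\det}$ induces a bijection on irreducible components. There are $q$ components, one for each character $\psi:\mu_{p^\infty}(K)\to L^\times$, given by the condition
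\[ (\det\rho_x\circ\rec)|_{\mu_{p^\infty}(K)}=\psi. \]
\end{theorem}

Evaluating $\psi$ at a fixed generator labels the components by the $q$th roots of unity, as in \cite{Iye}. Thus Theorem \ref{main} is \cite[Theorem 1.2]{Iye} with the hypothesis ``$p>n$ or $q=1$'' removed. It is a case of a question of B\"ockle and Juschka \cite[Question 1.10]{BJ}. Our contribution is the proof, as the statement is already known:

\begin{enumerate}
\item For $n=2$, see \cite{BJ}, which covers every $\overline\rho$ when $p>2$. The trivial two-dimensional representation of $G_{\mathbf{Q}_2}$, which our hypothesis excludes, is the subject of \cite{CDP}.
\item In \cite{Iye}, the dimension of $R$ is deduced from a result on pairs of matrices with $XYX^{-1}=Y^{q+1}$. Normality is then proved by bounding the reducible locus, using flag varieties and Galois cohomology. Connectedness is a separate argument, which constructs paths and ends by invoking \cite{BJ}.
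\item In \cite{BIP} the question is settled for all $K$ and $\overline\rho$, and Theorem \ref{rings} below is proved in that generality. The proof uses geometric invariant theory and the dimension theory of pseudodeformation rings \cite{BJ2}. It is extended to other reductive groups in \cite{PQ}.
\end{enumerate}

Call a crystalline representation \emph{regular} if its $\tau$-labeled Hodge--Tate weights are distinct for each embedding $\tau$ of $K$. From Theorem \ref{main} we also recover \cite[Theorem 1.4]{Iye}, again for all $n$. For general $\overline\rho$ this is proved in \cite{BIP2}.

\begin{theorem}\label{density}
If $q\neq2$, the regular crystalline points are Zariski dense in $\X$.
\end{theorem}

\subsection{Methods}

When $q=1$ the ring $R$ is formally smooth. When $q\geq3$ it is defined by Demu\v{s}kin's relation, and it has an evident quotient $R_\zeta$ for each $\zeta\in\mu_q(L)$. Theorem \ref{main} is a quick consequence of the following statement.

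\begin{theorem}\label{rings}
If $q\geq3$, each $R_\zeta$ is an $\OO$-flat normal domain of dimension $1+n^2(d+1)$.
\end{theorem}

To prove it, we reduce modulo $\varpi_L$ and set all but four of the universal matrices equal to the identity. The lowest order terms of the equations that remain are
\[ \tr A=0,\qquad [A,B]+[C,D]=0, \]
where $[A,B]=AB-BA$. They do not depend on $K$, $q$ or $\zeta$, and they are linear in $(B,D)$. This makes it easy to check that they define a normal variety (Proposition \ref{cone}). A classical theorem of Krull then carries normality and integrality back to $R_\zeta$. The only arithmetic inputs to Theorem \ref{main} are the presentation of the maximal pro-$p$ quotient of $G_K$ and, for labeling the components, local class field theory.

\begin{remark}
Several of the ideas come from earlier work.
\begin{enumerate}
\item Proving that a local deformation ring is a domain through an associated graded ring is the method of \cite{BJ} for $n=2$. The presentation of $R$, its splitting according to $\zeta$, and the device of setting some generators equal to the identity are taken from \cite{CDP} and \cite{Iye}. Saving one equation by means of the determinant (Lemma \ref{equations}) parallels the presentation over the deformation ring of $\det\overline\rho$ in \cite{BIP}.
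\item The expression $[A,B]+[C,D]$ is the moment map of the quiver with two loops. Studying its zero fiber by projecting to half of the variables is Crawley-Boevey's method \cite{CB}. We need normality of the hyperplane section $\tr A=0$, even when $p\mid n$, and we prove this directly from the classical dimension count for commuting pairs (cf.\ \cite{MT}).
\item Section \ref{crys} is the infinite fern argument of Gouv\^ea--Mazur, Chenevier and Nakamura \cite{GM,Che,Nak}, in the framed form given in \cite[Section 5]{Iye}. Like \cite{Iye}, it quotes deep results from \cite{BHS2} and \cite{HMS}. By also using them at critical points, as \cite{HMS} does in a global setting, we can omit the reduction to benign points. Nothing in that section is used for Theorem \ref{main}.
\end{enumerate}
\end{remark}

\section{Galois Deformation Rings}

\subsection{Presentation of \texorpdfstring{$R$}{R}}

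Let $G_K(p)$ be the maximal pro-$p$ quotient of $G_K$. We write $(g,h)=g^{-1}h^{-1}gh$ for group commutators.

\begin{theorem}[Shafarevich, Demu\v{s}kin; see {\cite[Chapter VII, \S5]{NSW}}]\label{demushkin}
If $q=1$, the pro-$p$ group $G_K(p)$ is free on $d+1$ generators. If $q\geq3$, then $d$ is even, and $G_K(p)$ has generators $g_1,\dots,g_{d+2}$ and the single defining relation
\[ g_1^q(g_1,g_2)(g_3,g_4)\cdots(g_{d+1},g_{d+2})=1. \]
\end{theorem}

A lift of $\overline\rho$ to an Artinian local $\OO$-algebra $P$ with residue field $k_L$ takes values in the finite $p$-group $I+\mathrm{Mat}_n(\mathfrak{m}_P)$. Giving a lift therefore amounts to choosing images for the generators of $G_K(p)$ in this group, subject to the relation if there is one. In particular, $R$ is a power series ring over $\OO$ when $q=1$.

Assume $q\geq3$ until Section \ref{proofmain}. Let $X_1,\dots,X_{d+2}$ be $n\times n$ matrices of variables; note that there are at least four of them. Put $\widetilde X_i=I+X_i$ and
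\[ S=\OO\llbracket X_1,\dots,X_{d+2}\rrbracket,\qquad
W=\widetilde X_1^q(\widetilde X_1,\widetilde X_2)\cdots(\widetilde X_{d+1},\widetilde X_{d+2}). \]
Then $R$ is the quotient of $S$ by the entries of $W-I$, and the universal lift sends $g_i$ to $\widetilde X_i$.

\subsection{Presentation of \texorpdfstring{$R_\zeta$}{R zeta}}

Since $\det W=(\det\widetilde X_1)^q$, we have $(\det\widetilde X_1)^q=1$ in $R$. For $\zeta\in\mu_q(L)$ define
\[ R_\zeta=R/(\det\widetilde X_1-\zeta). \]

\begin{lemma}\label{equations}
The ring $R_\zeta$ is the quotient of $S$ by the $n^2$ elements
\begin{equation}\label{rels}
\det\widetilde X_1-\zeta,\qquad (W-I)_{ij}\quad\text{for }(i,j)\neq(n,n).
\end{equation}
\end{lemma}
\begin{proof}
Modulo these elements $W=\mathrm{diag}(1,\dots,1,W_{nn})$, so $W_{nn}=\det W=\zeta^q=1$.
\end{proof}

\section{Normality}

\subsection{Dimension Counting}

In this subsection $k$ is a field of any characteristic, and all matrices are $n\times n$.

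\begin{lemma}\label{commuting}
Suppose $k$ is algebraically closed. The variety
\[ Y=\{(A,C,Z):\tr A=0,\ Z\text{ is not scalar},\ [Z,A]=[Z,C]=0\} \]
has dimension at most $2n^2-n+1$.
\end{lemma}
\begin{proof}
First count the commuting pairs $(A,Z)$ with $\tr A=0$. The characteristic polynomial of $A$ ranges over an affine space of dimension $n-1$, and each polynomial belongs to finitely many conjugacy classes. The pairs with $A$ in a given class form a variety of dimension $n^2$, because the dimensions of the class and of the centralizer add up to $n^2$. So the pairs $(A,Z)$ form a variety of dimension at most $n^2+n-1$.

Given $Z$, the matrix $C$ ranges over its centralizer. This has dimension $\sum m_{\lambda,j}^2$, where $m_{\lambda,j}$ is the number of Jordan blocks of $Z$ with eigenvalue $\lambda$ and size at least $j\geq1$. The $m_{\lambda,j}$ add up to $n$, and none equals $n$ as $Z$ is not scalar. Hence $\sum m_{\lambda,j}^2\leq(n-1)^2+1$. Adding the two bounds gives the lemma.
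\end{proof}

\begin{proposition}\label{cone}
Let $A,B,C,D$ be matrices of variables, let $\Phi=[A,B]+[C,D]$, and let $V\subset\mathbf{A}_k^{4n^2}$ be the closed subscheme defined by the $n^2$ polynomials
\begin{equation}\label{forms}
\tr A,\qquad \Phi_{ij}\quad\text{for }(i,j)\neq(n,n).
\end{equation}
Then its coordinate ring $k[V]$ is a normal domain of dimension $3n^2$.
\end{proposition}
\begin{proof}
By faithfully flat descent we may assume that $k$ is algebraically closed. If $n=1$ then $V=\mathbf{A}^3_k$, so let $n\geq2$. Since $\tr\Phi=0$, the whole matrix $\Phi$ vanishes on $V$. We will twice use the identity
\begin{equation}\label{trace}
\tr(Z\Phi)=\tr([Z,A]B)+\tr([Z,C]D)=-\tr([Z,B]A)-\tr([Z,D]C).
\end{equation}

\emph{The dimension.} For $1\leq e\leq n^2$, let $H_e$ be the locally closed set of pairs $(A,C)$ with $\tr A=0$ whose common centralizer has dimension $e$. Let $V_e$ be its preimage in $V$. Fix $(A,C)\in H_e$. By \eqref{trace}, the common centralizer is the orthogonal complement, for the trace pairing, of the image of the linear map $(B,D)\mapsto\Phi$. So this map has rank $n^2-e$, and its kernel has dimension $n^2+e$. For nonempty $H_e$ we obtain
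\[ \dim V_e=\dim H_e+e+n^2. \]
As $\dim H_1\leq2n^2-1$, this gives $\dim V_1\leq3n^2$. If $e\geq2$, the fiber of $Y$ over each point of $H_e$ has dimension $e$. Thus $\dim H_e+e\leq\dim Y$, and Lemma \ref{commuting} gives
\begin{equation}\label{bad}
\dim V_e\leq3n^2-(n-1)\qquad\text{for }e\geq2.
\end{equation}
So $\dim V\leq3n^2$. Being nonempty and defined by $n^2$ equations, $V$ is a complete intersection of pure dimension $3n^2$, and hence Cohen--Macaulay.

\emph{The singular locus.} At a singular point $(A,B,C,D)$ of $V$, some nontrivial linear combination of the polynomials \eqref{forms} has zero differential. We can write this combination as $\tr(Z\Phi)+c\tr A$, where $Z_{nn}=0$ and $(Z,c)\neq(0,0)$. By \eqref{trace}, the vanishing of its differential means that
\begin{equation}\label{sing}
[Z,A]=[Z,C]=[Z,D]=0,\qquad [Z,B]=cI.
\end{equation}
If $Z$ were scalar we would get $Z=0$ and $c=0$. So $Z$ is not scalar, and the point lies in some $V_e$ with $e\geq2$. For $n\geq3$, it follows from \eqref{bad} that the singular locus has codimension at least $2$.

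For $n=2$, count the tuples $(A,B,C,D,Z)$ with $(A,C,Z)\in Y$ that satisfy \eqref{sing} for some $c$. We have $\dim Y\leq7$. The centralizer of $Z$ has dimension $2$, so $D$ ranges over a space of dimension $2$, and $B$ over a space of dimension at most $3$. The tuples therefore form a variety of dimension at most $12$. We may replace $Z$ by $aZ+bI$ for any $a\neq0$ and $b$, so the map forgetting $Z$ has all nonempty fibers of dimension at least $2$. Its image contains the singular locus, which thus has dimension at most $10=\dim V-2$.

By Serre's criterion, $V$ is normal. It is also a cone, hence connected, and so it is integral.
\end{proof}

\subsection{Proof of Theorem \ref{rings}}

For an ideal $J$ of a ring $P$, put $\gr_JP=\bigoplus_{i\geq0}J^i/J^{i+1}$.

\begin{lemma}[Krull; see {\cite[(17.D), Theorem 34]{Mat}}]\label{krull}
Let $J$ be a proper ideal of a Noetherian local ring $P$. If $\gr_JP$ is a normal domain, then so is $P$.
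\end{lemma}

\begin{proof}[Proof of Theorem \ref{rings}]
Let $t_1,\dots,t_s\in S$ be $\varpi_L$ followed by the entries of the $X_i$ with $i\geq5$. Then
\[ S/(t_1,\dots,t_s)=k_L\llbracket X_1,X_2,X_3,X_4\rrbracket; \]
let $\mathfrak{m}$ be the maximal ideal of this ring. Put $J=(t_1,\dots,t_s)R_\zeta$ and $\overline R=R_\zeta/J$.

In $k_L\llbracket X_1,X_2,X_3,X_4\rrbracket$ we have $\zeta=1$. Since $q\geq3$ is a power of $p$, we also have $\widetilde X_1^q=I+X_1^q\equiv I\bmod\mathfrak{m}^3$. Finally,
\[ (\widetilde X_i,\widetilde X_j)=I+(\widetilde X_j\widetilde X_i)^{-1}[X_i,X_j]\equiv I+[X_i,X_j]\bmod\mathfrak{m}^3. \]
It follows that
\[ \det\widetilde X_1-\zeta\equiv\tr X_1\bmod\mathfrak{m}^2,\qquad
W-I\equiv[X_1,X_2]+[X_3,X_4]\bmod\mathfrak{m}^3. \]
So the polynomials \eqref{forms}, with $(A,B,C,D)=(X_1,X_2,X_3,X_4)$, vanish in $\gr_\mathfrak{m}\overline R$, and we get a surjection
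\[ k_L[V]\twoheadrightarrow\gr_\mathfrak{m}\overline R. \]
The source is a domain of dimension $3n^2$ by Proposition \ref{cone}. The target has dimension $\dim\overline R$, which is at least $4n^2-n^2$ by Lemma \ref{equations}. So the surjection is an isomorphism. By Proposition \ref{cone} and Lemma \ref{krull}, $\overline R$ is a normal domain of dimension $3n^2$.

The ring $S$ is regular local of dimension $4n^2+s$, and $\overline R$ is its quotient by the $n^2$ elements \eqref{rels} followed by $t_1,\dots,t_s$. As the dimension drops by exactly $n^2+s$, these elements form a regular sequence. Hence $\dim R_\zeta=\dim S-n^2=1+n^2(d+1)$, and $t_1,\dots,t_s$ is a regular sequence in $R_\zeta$. In particular $t_1=\varpi_L$ is not a zero divisor, so $R_\zeta$ is $\OO$-flat. Moreover $\gr_JR_\zeta$ is a polynomial ring in $s$ variables over $\overline R$, and is therefore a normal domain. A second application of Lemma \ref{krull} finishes the proof.
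\end{proof}

\section{Irreducible Components}

\subsection{Connectedness}

We use the standard comparison between a formal scheme and its generic fiber.

\begin{lemma}\label{rigid}
Let $P$ be a complete local Noetherian $\OO$-algebra with residue field $k_L$. If $P$ is an $\OO$-flat normal domain, then the rigid generic fiber of $\Spf P$ is nonempty, normal and irreducible.
\end{lemma}
\begin{proof}
By \cite[Lemma 7.1.9]{DeJ}, the points of the generic fiber correspond to the maximal ideals of $P[1/p]\neq0$, and the completed local rings agree. As $P$ is excellent, these completions are normal, so the generic fiber is normal. By \cite[Theorem 7.4.1]{DeJ}, its ring of power-bounded functions is $P$. Idempotents are power-bounded, so it is connected. A connected normal rigid space is irreducible \cite[Section 2.2]{Con}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

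\begin{proof}
If $q=1$, both $\X$ and $\X_{\det}$ are open polydisks and the theorem is clear. Let $q\geq3$. The function $x\mapsto\det\rho_x(g_1)$ on $\X$ is a root of $t^q-1$, which splits into distinct linear factors over $L$. Therefore
\[ \X=\bigsqcup_{\zeta\in\mu_q(L)}\X_\zeta, \]
where $\X_\zeta$ is the generic fiber of $\Spf R_\zeta$. By Theorem \ref{rings} and Lemma \ref{rigid}, each $\X_\zeta$ is nonempty, normal and irreducible. Taking $n=1$ gives the components $\X_{\det,\zeta}$ of $\X_{\det}$, and by definition $\det$ maps $\X_\zeta$ into $\X_{\det,\zeta}$. This proves normality and the bijection.

It remains to identify the labels. The map $\rec$ identifies $G_K(p)^{\mathrm{ab}}$ with the pro-$p$ completion of $K^\times$, whose torsion subgroup is $\mu_{p^\infty}(K)$. By Theorem \ref{demushkin}, this subgroup is generated by the image of $g_1$. So prescribing $\det\rho_x(g_1)$ is the same as prescribing the restriction of $\det\rho_x\circ\rec$ to $\mu_{p^\infty}(K)$.
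\end{proof}

\section{Crystalline Density}\label{crys}

Density can be checked after a finite extension of $L$, so we assume that $L$ contains the image of every embedding $\tau:K\to\overline L$. Let $p^f$ be the order of the residue field of $K$, and fix a uniformizer $\varpi_K$. Normalize the valuation $v$ on $K$ and $\overline L$ by $v(\varpi_K)=v(\tau(\varpi_K))=1$, so that $v(p^f)=d$. We take $\rec(\varpi_K)$ to be a geometric Frobenius, and give the cyclotomic character weight $1$. Points and tangent spaces are taken over $\overline L$.

\subsection{Review of the Trianguline Variety}

\begin{definition}
A point $x\in\X$ is \emph{good} if $\rho_x$ is regular crystalline and the eigenvalues $\alpha_1,\dots,\alpha_n$ of $\varphi^f$ on $\mathbf{D}_{\mathrm{cris}}(\rho_x)$ satisfy $\alpha_i/\alpha_j\notin\{1,p^f\}$ for $i\neq j$.
\end{definition}

The condition on the eigenvalues certainly holds if $|v(\alpha_i/\alpha_j)|>d$ for all $i\neq j$.

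Let $\mathcal{T}$ be the rigid space of continuous characters of $K^\times$. The trianguline variety \cite[Section 2.1]{BHS1} is a reduced closed subspace $\Xtri\subset\X\times\mathcal{T}^n$. Write $\pi:\Xtri\to\X$ for the projection. We need only the following published facts about it.

\begin{theorem}[Breuil--Hellmann--Schraen, Hellmann--Margerin--Schraen]\label{tri}
\leavevmode
\begin{enumerate}
\item If $(x,\delta_1,\dots,\delta_n)\in\Xtri$ and $\rho_x$ is crystalline, then
\[ \delta_i(z)=\alpha_i^{v(z)}\prod_\tau\tau(z)^{h_{\tau,i}} \]
for some orderings $(\alpha_i)_i$ of the eigenvalues of $\varphi^f$ and $(h_{\tau,i})_i$ of the $\tau$-labeled Hodge--Tate weights of $\rho_x$.
\item Let $y\in\Xtri$ lie over a good point, and let $N>0$. Then $y$ has arbitrarily small affinoid neighborhoods in which the points as in \textup{(1)} with $h_{\tau,i}-h_{\tau,i+1}>N$ for all $\tau$ and all $i<n$ are Zariski dense.
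\item If $x$ is good, the map $\bigoplus_{y\in\pi^{-1}(x)}T_y\Xtri\to T_x\X$ is surjective.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Lemma 2.1]{BHS1}, and part (2) is \cite[Proposition 4.1.4]{BHS2}. Part (3) is the main local result of \cite{HMS} (see Section 3 there, in particular Corollary 3.13), expressed through the description of the points over $x$ and their completed local rings in \cite[Corollary 3.7.8 and Section 4.2]{BHS2}.

\subsection{Proof of Density}

We begin with a variant of the construction at the end of \cite{Iye}.

\begin{lemma}\label{goodpoint}
Every irreducible component of $\X$ contains a good point.
\end{lemma}
\begin{proof}
Fix an embedding $\tau_0$, and define a character $\chi$ of $G_K$ by $\chi(\rec(\varpi_K))=1$ and
\[ \chi(\rec(u))=\bigl(\tau_0(u)\,\mathrm{Nm}_{K/\Qp}(u)^q\bigr)^{p^f-1}\qquad\text{for }u\in\mathscr{O}_K^\times. \]
Then $\chi$ is trivial modulo $\varpi_L$, and $\chi\circ\rec$ is injective on $\mu_{p^\infty}(K)$. Being algebraic on units, $\chi$ is crystalline. Its labeled weights $h_\tau$ are positive, and its $\varphi^f$-eigenvalue $\alpha$ satisfies
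\[ |v(\alpha)|=\sum_\tau h_\tau=(p^f-1)(qd+1)>d. \]
So $\chi\oplus\chi^2\oplus\dots\oplus\chi^{n-1}\oplus\chi^m$ is a good point for every $m\geq n$. As $m$ varies, its determinant restricts to every character of $\mu_{p^\infty}(K)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $\X'$ be an irreducible component of $\X$. It is open and closed by Theorem \ref{main}. Let $\mathcal{Z}$ be the reduced Zariski closure of the good points of $\X'$. By Lemma \ref{goodpoint} it is nonempty, so its singular locus is a proper Zariski closed subset. Hence $\mathcal{Z}$ is smooth at some good point $x$.

Let $y\in\pi^{-1}(x)$. Choose an affinoid neighborhood $U_0\subset\pi^{-1}(\X')$ of $y$. The functions $\delta_i(\varpi_K)$ are invertible, so there is an $M$ with $|v(\delta_i(\varpi_K))|\leq M$ on $U_0$ for all $i$. Apply Theorem \ref{tri}(2) with $N=2M+1$ to get a neighborhood $U\subset U_0$ of $y$. At each point of the resulting dense subset of $U$, Theorem \ref{tri}(1) gives
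\[ v(\alpha_i)=v(\delta_i(\varpi_K))-\sum_\tau h_{\tau,i},
\qquad\text{so}\qquad |v(\alpha_i/\alpha_j)|>dN-2M\geq d\quad\text{for }i\neq j. \]
These points therefore lie over good points. Since $U$ is reduced, $\pi|_U$ factors through $\mathcal{Z}$, and so $T_y\Xtri$ maps into $T_x\mathcal{Z}$.

This holds for every $y\in\pi^{-1}(x)$, so $T_x\mathcal{Z}=T_x\X'$ by Theorem \ref{tri}(3). As $\mathcal{Z}$ is smooth at $x$,
\[ \dim_x\mathcal{Z}=\dim T_x\X'\geq\dim_x\X'. \]
A proper Zariski closed subset of an irreducible rigid space has smaller dimension at every point, so $\mathcal{Z}=\X'$.
\end{proof}

\begin{thebibliography}{BIP23b}

\bibitem[BIP23a]{BIP} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi \textbf{11} (2023), e30; arXiv:2110.01638.

\bibitem[BIP23b]{BIP2} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\=unas, \emph{Zariski density of crystalline points}, Proc. Natl. Acad. Sci. USA \textbf{120} (2023); arXiv:2206.06944.

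\bibitem[BJ15]{BJ} G.~B\"ockle and A.-K.~Juschka, \emph{Irreducibility of versal deformation rings in the $(p,p)$-case for $2$-dimensional representations}, J. Algebra \textbf{444} (2015), 81--123.

\bibitem[BJ23]{BJ2} G.~B\"ockle and A.-K.~Juschka, \emph{Equidimensionality of universal pseudodeformation rings in characteristic $p$ for absolute Galois groups of $p$-adic fields}, Forum Math. Sigma \textbf{11} (2023), e102.

\bibitem[BHS17]{BHS1} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{Smoothness and classicality on eigenvarieties}, Invent. Math. \textbf{209} (2017), 197--274; arXiv:1510.01222.

\bibitem[BHS19]{BHS2} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412; arXiv:1702.02192.

\bibitem[Che13]{Che} G.~Chenevier, \emph{Sur la densit\'e des repr\'esentations cristallines de $\mathrm{Gal}(\overline{\mathbf{Q}}_p/\mathbf{Q}_p)$}, Math. Ann. \textbf{355} (2013), 1469--1525.

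\bibitem[CDP15]{CDP} P.~Colmez, G.~Dospinescu and V.~Pa\v{s}k\=unas, \emph{Irreducible components of deformation spaces: wild $2$-adic exercises}, Int. Math. Res. Not. (2015), 5333--5356.

\bibitem[Con99]{Con} B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier \textbf{49} (1999), 473--541.

\bibitem[CB01]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[dJ95]{DeJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995), 5--96.

\bibitem[GM98]{GM} F.~Gouv\^ea and B.~Mazur, \emph{On the density of modular representations}, Computational perspectives on number theory, Amer. Math. Soc., 1998, 127--142.

\bibitem[HMS22]{HMS} E.~Hellmann, C.~M.~Margerin and B.~Schraen, \emph{Density of automorphic points in deformation rings of polarized global Galois representations}, Duke Math. J. \textbf{171} (2022), 2699--2752; arXiv:1811.09116.

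\bibitem[Iye20]{Iye} A.~Iyengar, \emph{Deformation theory of the trivial mod $p$ Galois representation for $\mathrm{GL}_n$}, Int. Math. Res. Not. (2020), 8896--8935; arXiv:1904.05996.

\bibitem[Mat80]{Mat} H.~Matsumura, \emph{Commutative algebra}, 2nd ed., Benjamin/Cummings, 1980.

\bibitem[MT55]{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem[Nak14]{Nak} K.~Nakamura, \emph{Zariski density of crystalline representations for any $p$-adic field}, J. Math. Sci. Univ. Tokyo \textbf{21} (2014), 79--127.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[PQ24]{PQ} V.~Pa\v{s}k\=unas and J.~Quast, \emph{On local Galois deformation rings: generalised reductive groups}, arXiv:2404.14622.

\end{thebibliography}

\end{document}
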